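\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A uniform proof of the flexibility of obstructed Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun and Robles proved, type by type, that all positive multiples of an obstructed Schubert class in a cominuscule variety have irreducible representatives. This note gives a short proof with no case analysis. Kostant's theorem shows that an obstruction comes from an edge of the Dynkin diagram. The edge determines a Hirzebruch surface, and curves on that surface yield the representatives.
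\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$ be a complex rational homogeneous variety, with $G$ simple, and let $\sigma\in H^*(X,\ZZ)$ be a Schubert class. The problem of describing the subvarieties that represent $\sigma$ goes back to Borel and Haefliger \cite{BH}. One calls $\sigma$ \emph{multi rigid} if, for each $m\geq 1$, every effective cycle of class $m\sigma$ is a sum of $m$ Schubert varieties, and \emph{flexible} if this fails.

Suppose that $X$ is cominuscule. Extending work of Walters \cite{Wa}, Bryant \cite{Br} and Hong \cite{Ho1}, \cite{Ho2}, Robles and The \cite{RT} attached to $\sigma$ a subspace $\OO_\sigma$ of a Lie algebra cohomology group, and proved that $\sigma$ is multi rigid when $\OO_\sigma=0$. The classes with $\OO_\sigma\neq0$ are called \emph{obstructed}. Robles \cite{Ro} showed that they are flexible. Coskun and Robles \cite[Theorem 1.1]{CR} then obtained the following stronger statement, which we reprove.

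\begin{theorem}[Coskun--Robles]\label{main}
If $X$ is cominuscule and $\sigma\in H^*(X,\ZZ)$ is an obstructed Schubert class, then for every integer $m\geq1$ the class $m\sigma$ is represented by an irreducible subvariety of $X$. In particular, $\sigma$ is flexible.
\end{theorem}

The proof in \cite{CR} starts from the classification of obstructed classes in \cite{RT}. It then applies three different constructions to quadrics, Grassmannians, isotropic Grassmannians and the two exceptional varieties. The exceptional varieties are treated class by class, using degrees and Tits transforms. We know of no other proof. For later work on rigidity beyond the cominuscule case, see \cite{HM}, \cite{LSY} and \cite{DL}.

Our proof has two steps, and neither uses a classification. A cominuscule Schubert class is encoded by a labeling of the Dynkin diagram by $-1$, $0$ and $1$. First, we show that the class is obstructed exactly when a node labeled $-1$ is adjacent to a node labeled $1$. Hong \cite{Ho2} computed the obstructions for smooth Schubert varieties by Kostant's theorem. That theorem does not apply directly to singular Schubert varieties, for which Robles and The constructed and analyzed a Laplacian. We observe that, after a change of grading, the part of the cohomology that defines $\OO_\sigma$ is always computed by Kostant's theorem for a Levi subalgebra.

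Second, the two adjacent nodes define a Bott--Samelson surface \cite{BS}, \cite{De}, isomorphic to the Hirzebruch surface $F_1$ or $F_2$. It carries a family of Schubert varieties of dimension one less than that of $\sigma$. The members over a fiber $f$ sweep out a Schubert variety of class $\sigma$, while the members over the negative section $e$ do not move. Hence those over an irreducible curve in $|e+mf|$ sweep out a variety of class $m\sigma$. This step unifies several ideas of \cite{CR}, where plane curves are used for Grassmannians, the systems $|e+mf|$ on $F_2$ are used for odd quadrics, and cycles are transported through correspondences. Schubert divisors also enter the construction in \cite{Ro}.

We fix notation and carry out the first step in \S\ref{sec-prelim}. The second step and the proof of Theorem \ref{main} are in \S\ref{sec-construction}.

\section{Preliminaries}\label{sec-prelim}

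This section recalls the Bruhat decomposition and the definition of $\OO_\sigma$, and determines when $\OO_\sigma$ is nonzero.

\subsection{Schubert varieties}
Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, with Lie algebras $\ft\subset\fb\subset\fp\subset\fg$ and Weyl group $W$. Write $\fg^\gamma$ for the root space of a root $\gamma$. For a simple root $\alpha$, let $s_\alpha$ be its reflection and $P_\alpha=B\sqcup Bs_\alpha B$ its minimal parabolic subgroup. Let $\xi\in\ft$ be the sum of the fundamental coweights at the nodes defining $P$, so that $\fp$ is the sum of the nonnegative eigenspaces of $\operatorname{ad}\xi$.

We index Schubert varieties by the orbit $W\xi$. For $\mu=w\xi$, let $\Sigma_\mu^\circ=BwP/P$ be the Schubert cell, $\Sigma_\mu$ its closure and $\sigma_\mu=[\Sigma_\mu]$. The \emph{label} of a simple root $\alpha$ is the integer $\alpha(\mu)$. We call $\alpha$ an \emph{ascent} of $\mu$ if its label is positive, and a \emph{descent} if its label is negative. We use two standard properties of the Bruhat decomposition (see \cite[Chapter 8]{Sp}).
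\begin{enumerate}
\item[(B1)] If $\alpha(\mu)\leq0$, then $P_\alpha\Sigma_\mu=\Sigma_\mu$.
\item[(B2)] If $\alpha(\mu)>0$, then the action map $Bs_\alpha B\times^B\Sigma_\mu^\circ\to\Sigma_{s_\alpha\mu}^\circ$ is an isomorphism. In particular, $\dim\Sigma_{s_\alpha\mu}=\dim\Sigma_\mu+1$.
\end{enumerate}
The variety $X$ is \emph{cominuscule} if every root takes one of the values $-1,0,1$ on $\xi$, and hence on each $\mu\in W\xi$. We assume this for the rest of \S\ref{sec-prelim}.

\subsection{The obstruction space}
We recall the definition from \cite[\S\S3--5]{RT} and \cite{Ro}. Those papers translate $\Sigma_\mu$ by a Weyl group element so that $wP$ becomes the base point of $X$; we undo this translation. The point class and the fundamental class are unobstructed. Let $\sigma=\sigma_\mu$ be any other Schubert class, so that $\mu$ has both an ascent and a descent.

Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be the eigenspace decomposition for $\mu$. The abelian subalgebra $\fn=\fb\cap\fg_{-1}$ is the tangent space of $\Sigma_\mu$ at $wP$. Define $Z\in\ft$ by requiring that the lowest root of $\fg_1$ vanish on $Z$ and that, for each simple root $\delta$ of $\fg_0$ (relative to $\fb\cap\fg_0$),
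\[
\delta(Z)=\begin{cases}0&\text{if }[\fg^{-\delta},\fn]\subset\fn,\\ 1&\text{otherwise.}\end{cases}
\]
Let $-a$ be the least eigenvalue of $Z$ on $\fn$, let $\fg_{j,k}$ be the subspace of $\fg_j$ on which $Z$ acts by $k$, and put
\[
\fq=\fn\oplus\fg_{0,\geq0}\oplus\fg_{1,\geq a}.
\]
This is a subalgebra, as Lemma \ref{regrade} will show. The group $H^1(\fn,\fg/\fq)$ is bigraded by the eigenvalues of $(\mu,Z)$, and the obstruction space is
\begin{equation}\label{def-O}
\OO_\sigma=H^1_{1,\,a-1}(\fn,\fg/\fq)\oplus H^1_{2,\,2a-1}(\fn,\fg/\fq).
\end{equation}

\subsection{Obstructed classes}
Let $E\in\ft$ be the element on which the ascents of $\mu$ take the value $1$ and the other simple roots vanish. Write $\fg(i)$ for its eigenspace with eigenvalue $i$. This is the grading attached to the stabilizer of $\Sigma_\mu$; compare \cite{BP} and \cite[\S2]{HM}.

\begin{lemma}\label{regrade}
We have $E=Z-a\mu$ and $\fq=\bigoplus_{i\geq0}\fg(i)$.
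\end{lemma}

\begin{proof}
Both $E$ and $E-\mu$ are dominant. So a root $\gamma$ of $\fg_{-1}$ has $\gamma(E)\geq0$ if it is positive, and $\gamma(E)\leq\gamma(\mu)=-1$ if it is negative. That is,
\begin{equation}\label{eq-n}
\fn=\fg_{-1}\cap\bigoplus_{i\geq0}\fg(i).
\end{equation}

We claim that the simple roots of $\fg_0$ are
\begin{enumerate}
\item[(i)] the simple roots of $\fg$ with label $0$, and
\item[(ii)] the sums of the nodes along those paths in the Dynkin diagram that join two distinct nodes with nonzero labels and have all interior labels $0$.
\end{enumerate}
A sum as in (ii) is a root, so its value on $\mu$ is not $\pm2$. Hence the path joins a descent to an ascent, and the sum is a root of $\fg_0$. It is simple in $\fg_0$, because writing it as a sum of two positive roots cuts the path into two pieces, whose values on $\mu$ are $1$ and $-1$. If $\fg$ has rank $r$ and $k$ labels are nonzero, there are at least $k-1$ such paths, since the diagram is connected. We have therefore listed at least $r-1$ simple roots of $\fg_0$. There can be no more, since they are linearly independent and vanish on $\mu$. This proves the claim.

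For $\delta$ as in (i), we have $\delta(E)=0$, and $\delta(Z)=0$ by \eqref{eq-n}. For $\delta$ as in (ii), we have $\delta(E)=1$. If $\alpha$ is the descent on the path, then $\fg^\alpha\subset\fn$, while $[\fg^{-\delta},\fg^\alpha]$ is the root space of the negative root $\alpha-\delta$. So $\delta(Z)=1$ as well. It follows that $Z-E=c\mu$ for some scalar $c$.

On $\fn$, the element $Z$ acts as $E-c$, and the least eigenvalue of $E$ is $0$, attained at any descent. Thus $c=a$. Now $E$ acts on $\fg_{j,k}$ by $k-aj$, which together with \eqref{eq-n} gives the formula for $\fq$.
\end{proof}

We need the degree one case of Kostant's theorem \cite[Theorem 5.14]{Ko}. Let $\fl$ be a reductive Lie algebra, $\fu$ the nilradical of a standard parabolic subalgebra with Levi factor $\fl_0$, and $V_\lambda$ the finite dimensional irreducible $\fl$-module of highest weight $\lambda$. Then $H^1(\fu,V_\lambda)$ is the direct sum, over the simple roots $\alpha$ of $\fl$ occurring in $\fu$, of the irreducible $\fl_0$-modules of highest weight $s_\alpha\lambda-\alpha$.

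\begin{proposition}\label{criterion}
A Schubert class $\sigma_\mu$ in a cominuscule variety is obstructed if and only if some descent of $\mu$ is adjacent in the Dynkin diagram to some ascent of $\mu$.
\end{proposition}

\begin{proof}
The point class has no descent and the fundamental class has no ascent, so we may exclude them. Put $\fl=\fg(0)$, $\fu=\fn\cap\fl$ and $V=\fg(-1)$.

By Lemma \ref{regrade}, $E$ acts by $-1$ on both summands of \eqref{def-O}. Its eigenvalues are at least $0$ on $\fn$ and at most $-1$ on $\fg/\fq$. Hence restriction to $\fu$ identifies the $(-1)$-eigenspace of $E$ in the cochain complex $\Hom(\bigwedge^\bullet\fn,\fg/\fq)$ with the complex $\Hom(\bigwedge^\bullet\fu,V)$. Therefore $\OO_\sigma$ is the part of $H^1(\fu,V)$ on which $\mu$ acts by $1$ or $2$.

The simple roots of $\fl$ are those with label $0$ or $-1$. So $\fu$ is the nilradical of the standard parabolic subalgebra of $\fl$ with Levi factor $\fl_0=\fl\cap\fg_0$, and the simple roots occurring in $\fu$ are the descents. The $\fl$-module $V$ is generated by the lines $\fg^{-\beta}$, where $\beta$ runs over the ascents. These are highest weight lines, because a difference of simple roots is not a root. Thus $V=\bigoplus_\beta V_{-\beta}$.

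By Kostant's theorem, $H^1(\fu,V)$ has one irreducible summand for each pair consisting of a descent $\alpha$ and an ascent $\beta$. Its highest weight is
\[
s_\alpha(-\beta)-\alpha=-\beta+\langle\beta,\alpha^\vee\rangle\alpha-\alpha .
\]
Since $\mu$ is central in $\fl_0$, it acts on this summand by the scalar
\[
-1-\langle\beta,\alpha^\vee\rangle+1=-\langle\beta,\alpha^\vee\rangle .
\]
This integer is positive exactly when $\alpha$ and $\beta$ are adjacent. It is at most $2$, since $1+\langle\beta,\alpha^\vee\rangle=(s_\alpha\beta)(\mu)\geq-1$.
\end{proof}

\subsection{Comparison with the classification}
The following examples are not needed in our proof. They show that Proposition \ref{criterion} can also be read off from the Robles--The lists of unobstructed classes, reproduced in \cite[\S2]{CR}. A reader who takes those lists as given, as is done in \cite{CR}, may use them in place of the last two subsections. We number simple roots as in Bourbaki.

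\begin{example}[Classical varieties]
Record an indexing sequence $\lambda\subset\{1,\dots,n\}$ by its indicator word $\epsilon_1\cdots\epsilon_n$. In $G(k,n)$ the labels are $\epsilon_i-\epsilon_{i+1}$. A descent is adjacent to an ascent exactly when the word contains $010$ or $101$. In $LG(n,2n)$ there is one more label, $2\epsilon_n-1$, and in $OG(n+1,2n+2)$ there are two more, $2\epsilon_n-1$ and $0$ in some order. In both cases the condition is that the word contain $010$ or $101$, or end in $01$ or $10$. For a quadric, with $\fg$ of rank $r$, we have $\mu=\pm e_i$. The condition fails only for $i=1$ (the point and the whole quadric) and, in type $D_r$, for $i=r$ (the two maximal linear spaces). These are the lists in \cite[\S\S2.1--2.4]{CR}.
\end{example}

\begin{example}[Exceptional varieties]
Write $i$ for an ascent and $\bar\imath$ for a descent. Reflection in an ascent changes its label to $-1$ and adds $1$ to each neighboring label. This rule generates the $27$ labelings for the Cayley plane $E_6/P_1\cong E_6/P_6$:
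\begin{gather*}
\boxed{1},\ \bar13,\ \bar34,\ 2\bar45,\ \boxed{\bar25},\ 2\bar56,\ \boxed{2\bar6},\ \bar24\bar56,\ \bar24\bar6,\ 3\bar46,\ 1\bar36,\ 3\bar45\bar6,\ \boxed{\bar16},\ \boxed{3\bar5},\\
1\bar35\bar6,\ \bar15\bar6,\ 1\bar34\bar5,\ \bar14\bar5,\ 12\bar4,\ \boxed{1\bar2},\ \bar123\bar4,\ \boxed{2\bar3},\ \bar1\bar23,\ \bar2\bar34,\ \bar45,\ \bar56,\ \boxed{\bar6}.
\end{gather*}
For $E_7/P_7$ it generates the following $28$ labelings and their negatives:
\begin{gather*}
\boxed{7},\ 6\bar7,\ 5\bar6,\ 4\bar5,\ 23\bar4,\ \boxed{\bar23},\ 12\bar3,\ \boxed{\bar12},\ 1\bar2\bar34,\ 1\bar45,\ \bar1\bar24,\\
1\bar56,\ \bar13\bar45,\ \boxed{\bar35},\ 1\bar67,\ \bar13\bar56,\ \boxed{1\bar7},\ \bar13\bar67,\ \bar34\bar56,\\
\bar13\bar7,\ \bar34\bar67,\ 2\bar46,\ \boxed{\bar26},\ \bar34\bar7,\ 2\bar45\bar67,\ \boxed{2\bar57},\ 2\bar45\bar7,\ \bar25\bar67.
\end{gather*}
The labelings with no descent adjacent to an ascent are boxed. There are $8$ and $14$ of them, respectively. Unobstructed classes are multi rigid \cite{RT}, so they are boxed, by Corollary \ref{cor-adjacent} below (which does not use Proposition \ref{criterion}). There are also $8$ and $14$ unobstructed classes \cite[Figures 1 and 2]{CR}, so the two sets agree.
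\end{example}

\section{Construction of irreducible subvarieties}\label{sec-construction}

In this section we produce irreducible representatives from a descent and an ascent, and deduce Theorem \ref{main}. The construction works in any $X=G/P$, cominuscule or not.

\begin{proposition}\label{construction}
Let $\alpha$ be a descent and $\beta$ an ascent of $\mu$, and suppose that $\beta(s_\alpha\mu)\leq0$. Put $d=-\langle\alpha,\beta^\vee\rangle$. Then for every $m\geq d$ there is an irreducible subvariety of $X$ of class $m\sigma_\mu$.
\end{proposition}

\begin{proof}
Put $\nu=s_\alpha\mu$, so that $\alpha(\nu)>0$ and $\beta(\nu)\leq0$. Since $\beta(\nu)\neq\beta(\mu)$, the roots $\alpha$ and $\beta$ are adjacent, and $d\geq1$.

The surface $S=P_\beta\times^BP_\alpha/B$ is a $\PP^1$-bundle over $P_\beta/B\cong\PP^1$. It contains the fiber $f=B\times^BP_\alpha/B$ and the section $e=P_\beta\times^BB/B$, and
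\[
S\setminus(e\cup f)=Bs_\beta B\times^BBs_\alpha B/B .
\]
The normal bundle of $e$ is the homogeneous line bundle on $P_\beta/B$ whose fiber $\fp_\alpha/\fb$ has weight $-\alpha$. Its degree is $\langle\alpha,\beta^\vee\rangle=-d$. (For the sign, note that the tangent bundle has weight $-\beta$ and degree $2$.) Thus $S$ is the Hirzebruch surface $F_d$, with negative section $e$. Since $m\geq d\geq 1$, the system $|e+mf|$ contains an irreducible curve $C$ \cite[Corollary V.2.18]{Ha}. This curve differs from $e$ and $f$, so it meets $S\setminus(e\cup f)$.

Consider the projective variety $M=P_\beta\times^BP_\alpha\times^B\Sigma_\nu$ and the correspondence
\[
X\xleftarrow{\ \eta\ }M\xrightarrow{\ \tau\ }S,\qquad \eta[g,h,x]=ghx,\qquad \tau[g,h,x]=[g,hB].
\]
The map $\tau$ is a Zariski locally trivial fibration with fiber $\Sigma_\nu$. So $\tau^{-1}(C)$, $\tau^{-1}(e)$ and $\tau^{-1}(f)$ are reduced and irreducible, of dimension $\dim\Sigma_\nu+1=\dim\Sigma_\mu$. By flat pull-back \cite[\S1.7]{Fu},
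\[
[\tau^{-1}(C)]=[\tau^{-1}(e)]+m\,[\tau^{-1}(f)].
\]
We push each term forward by $\eta$ \cite[\S1.4]{Fu}.
\begin{itemize}
\item By (B1), $\eta$ maps $\tau^{-1}(e)=P_\beta\times^B\Sigma_\nu$ onto $\Sigma_\nu$. The dimension drops, so $\eta_*[\tau^{-1}(e)]=0$.
\item By (B2), $\eta$ maps $\tau^{-1}(f)=P_\alpha\times^B\Sigma_\nu$ birationally onto $\Sigma_\mu$. So $\eta_*[\tau^{-1}(f)]=\sigma_\mu$.
\item By (B2) applied twice, $\eta$ maps the open subset $Bs_\beta B\times^BBs_\alpha B\times^B\Sigma_\nu^\circ$ of $M$ isomorphically onto $\Sigma_{s_\beta\mu}^\circ$. This open subset meets $\tau^{-1}(C)$, because its image under $\tau$ is $S\setminus(e\cup f)$. So $\eta$ maps $\tau^{-1}(C)$ birationally onto its image $Y$, and $\eta_*[\tau^{-1}(C)]=[Y]$.
\end{itemize}
Hence the irreducible variety $Y$ has class $m\sigma_\mu$.
\end{proof}

\begin{corollary}\label{cor-adjacent}
Suppose that $X$ is cominuscule and that a descent $\alpha$ of $\mu$ is adjacent to an ascent $\beta$. Then $m\sigma_\mu$ has an irreducible representative for every $m\geq1$.
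\end{corollary}

\begin{proof}
For $m=1$, take $\Sigma_\mu$. Since $\alpha(\mu)=-1$ and $\beta(\mu)=1$, we have
\[
\beta(s_\alpha\mu)=1+\langle\beta,\alpha^\vee\rangle\leq0
\qquad\text{and}\qquad
d-1=(s_\beta\alpha)(\mu)\leq1 .
\]
So Proposition \ref{construction} applies for every $m\geq2$.
\end{proof}

\begin{remark}
The curve $C$ is a section of $S$, so $Y$ is a rational divisor in the Schubert variety $\Sigma_{s_\beta\mu}$. When $d=1$, contracting $e$ turns $C$ into a plane curve of degree $m$. For the pattern $010$ in a Grassmannian, this recovers the construction of \cite[\S3.2]{CR}, with a rational plane curve in place of a smooth one.
\end{remark}

It remains to combine the two steps.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma=\sigma_\mu$ be obstructed. By Proposition \ref{criterion}, some descent of $\mu$ is adjacent to an ascent. By Corollary \ref{cor-adjacent}, $m\sigma$ has an irreducible representative for every $m\geq1$. An irreducible subvariety of class $2\sigma$ is not a sum of two Schubert varieties, so $\sigma$ is flexible.
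\end{proof}

\end{document}
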